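\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Hm}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{\,\llcorner\,}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\reg}{reg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Min-max hypersurfaces with free boundary in all dimensions]{Min-max hypersurfaces in manifolds with convex boundary and $\mathrm{Ric}\geq 0$: all dimensions and sharp regularity}
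\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M^{n+1}$, $n\geq2$, be a compact manifold with non-negative Ricci curvature and weakly convex boundary. We prove that its width is the least mass of a free boundary stationary integral varifold that bounds mod $2$. Apart from explicit totally geodesic exceptions, every minimizer is two-sided, has multiplicity one and index one, and is locally area minimizing. Its singular set has dimension at most $n-7$, and we show by examples that this bound is attained for every $n\geq7$.
\end{abstract}
\maketitle

\section{Introduction}
The theory of Almgren \cite{Alm} and Pitts \cite{Pit} assigns a width to a compact manifold and realizes it by a minimal hypersurface with multiplicities. Wang \cite{Wan} described this hypersurface in orientable manifolds $M^{n+1}$ with $\ric\geq0$, strictly convex boundary and $2\leq n\leq6$. It is orientable, has multiplicity one and index one, and has least area among embedded orientable free boundary minimal hypersurfaces. In this paper we remove the assumptions on dimension, orientability and strictness, and we allow singular competitors. We also show that the hypersurface need not be smooth when $n\geq 7$.

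Let $N$ be the outward unit normal of $\partial M$ and let $h(v,v)=\langle\nabla_vN,v\rangle$. We call $\partial M$ \emph{convex} if $h\geq0$; it may be empty. Let $P(E)$ and $\partial^*E$ be the perimeter and the reduced boundary of a set $E$ in the interior $M^\circ$. A \emph{sweepout} is an $L^1$-continuous path $\{E_t\}$ of sets from $\emptyset$ to $M$, and the \emph{width} is
\[
W=\inf_{\{E_t\}}\ \sup_tP(E_t).
\]
For orientable $M$ this is the min-max value of the fundamental class used in \cite{Wan} (see Appendix A).

An integral $n$-varifold \emph{bounds $E$ mod $2$} if the set of points of $M^\circ$ with odd multiplicity equals $\partial^*E$ up to an $\Hm^n$-null set. Let $\mathcal S$ be the set of non-zero integral $n$-varifolds in $M$ that are stationary with free boundary and bound some set of finite perimeter mod $2$. For example, $\mathcal S$ contains every separating free boundary minimal hypersurface, and twice every non-separating one. We write $[\Sigma]$ for the multiplicity one varifold of $\Sigma$.

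Finally, let $\Gamma$ be a smooth, compact, connected hypersurface which either is a component of $\partial M$, or is properly embedded and orthogonal to $\partial M$. We call $\Gamma$ \emph{neutral} if it is totally geodesic and its normal $\nu$ satisfies $\ric(\nu,\nu)=0$ on $\Gamma$ and $h(\nu,\nu)=0$ on $\partial\Gamma$.

\begin{theorem}\label{main}
Let $(M^{n+1},\partial M,g)$, $n\geq2$, be a compact connected manifold with $\ric\geq0$ and convex boundary. Then
\[
W=\min_{V\in\mathcal S}\|V\|(M),
\]
and every minimizer $V$ is of one of the following two types.
\begin{itemize}
\item[(I)] $V=[\Sigma]$, where $\Sigma=\overline{\partial^*E}$ and $E$ minimizes perimeter near every point of $M$. Away from a closed set of dimension at most $n-7$, which is empty if $n\leq6$, $\Sigma$ is a smooth, properly embedded, two-sided free boundary minimal hypersurface. Its regular part is connected and has index one.
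\item[(II)] $V$ is $[\Gamma]$, $2[\Gamma]$ or $[\Gamma]+[\Gamma']$, where $\Gamma,\Gamma'$ are disjoint neutral hypersurfaces.
\end{itemize}
In case \textup{(I)}, $\Sigma$ is the only slice of area $W$ in a sweepout that realizes the width.
\end{theorem}

We refer to the minimizers as the \emph{min-max hypersurfaces} of $M$.

\begin{corollary}\label{strict}
Assume in addition that $\partial M$ is non-empty and strictly convex, or that $\ric>0$. Then every min-max hypersurface is of type \textup{(I)}, hence orientable if $M$ is. Every compact two-sided immersed free boundary minimal hypersurface has area at least $W$, and is embedded if equality holds.
\end{corollary}

\begin{theorem}\label{example}
For every $n\geq7$ there is an orientable $M^{n+1}$ as in Theorem \ref{main} whose min-max hypersurface is unique and has a non-empty singular set of dimension $n-7$. For $n\neq8$ it has $\ric>0$ and strictly convex boundary. For $n=7$ it is a ball with non-negative sectional curvature.
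\end{theorem}

\begin{rmk}
All the cases in (II) occur, in long products $S^n\times[0,L]$ and $S^n\times(\R/L\mathbb Z)$. The condition of bounding mod $2$ cannot be dropped, as $\R\mathrm P^n\subset\R\mathrm P^{n+1}$ shows. Without it, applying Theorem \ref{main} to $2V$ gives $\|V\|(M)\geq W/2$.
\end{rmk}

\vspace{0.5em}
Free boundary min-max hypersurfaces were constructed by De Lellis--Ramic \cite{DR} for strictly convex boundaries, and by Li--Zhou \cite{LZ} for arbitrary boundaries and $n\leq6$. Bellettini--Li--Parise--Sarnataro \cite{BLPS} recently extended the latter result to all dimensions. These existence theorems do not determine the multiplicity or the index. For $n\leq6$, index bounds are proved in \cite{GLWZ}, generic multiplicity one in \cite{SWZ}, and hypersurfaces of least area are described in \cite{GWZ}, following Mazet--Rosenberg \cite{MR} and Song \cite{Son} in the closed case.

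For closed manifolds with $\ric>0$, the multiplicity, index and area of the min-max hypersurface were determined by Zhou \cite{Zho15,Zho17}, Ketover--Marques--Neves \cite{KMN} and Ram\'irez-Luna \cite{RL}; see Bellettini \cite{Bel} for the Allen--Cahn version. Chodosh--Liokumovich--Spolaor \cite{CLS} proved local minimality to one side. Bellettini--Marshall-Stevens \cite{BM} proved local minimality at isolated singularities for Allen--Cahn min-max hypersurfaces of constant mean curvature. To our knowledge, local minimality at all points and the comparison with all of $\mathcal S$ are new even for closed manifolds. Singular isoperimetric boundaries are known in manifolds without a curvature condition \cite{MSN}, but we know of no earlier singular min-max hypersurface with $\ric\geq0$.

\vspace{0.5em}
The proof goes as follows. As in \cite{MN,Zho15,Zho17,Wan}, we place each competitor in a sweepout. Here we use the level sets of the signed distance to its support. A flux identity, which is a weak form of the Heintze--Karcher comparison, controls their areas without any regularity. This gives $\|V\|(M)\geq W$ on $\mathcal S$. A short variant of Pitts' combinatorial argument gives an element of $\mathcal S$ of mass at most $W$.

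Regularity comes last. If the area of the level sets drops quadratically, we freeze the sweepout near a point by a logarithmic cut-off, as in the catenoid estimate of \cite{KMN}, and insert an arbitrary competitor there. This proves multiplicity one and local minimality at the same time. Deformations in disjoint regions are combined in a similar way in \cite{CLS}. If the area does not drop quadratically, we show that the support is totally geodesic. We use neither the Schoen--Simon theory nor its free boundary version \cite{BLPS}.

\vspace{0.5em}
Section \ref{prelim} collects preliminary facts. The sweepouts are built in Section \ref{sweep}, and the discrete min-max argument is in Section \ref{discrete}. Section \ref{mult} treats multiplicity and regularity. Theorem \ref{main} and Corollary \ref{strict} are proved in Section \ref{proof}, and Theorem \ref{example} in Section \ref{singular}.

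\section{Preliminaries}\label{prelim}
We embed $M$ in a closed manifold $\tilde M$ of the same dimension, and write $B_\rho(q)$ for the intersection of $M$ with an open geodesic ball of $\tilde M$ centered at $q\in M$. We write $|E|$ for the volume of $E$ and $b$ for the distance to $\partial M$. The width is finite, by using a Morse function, and positive, by the relative isoperimetric inequality. Constants $c,C>0$ may change from line to line. For varifolds and sets of finite perimeter we refer to \cite{Sim,AFP}.

\subsection{Convexity}
We use the following standard consequence of $h\geq0$ (see \cite{Bis}).
\begin{itemize}
\item[(C)] Shortest paths of $M$ are geodesics of $\tilde M$, so small balls $B_\rho(q)$ are geodesically convex. A geodesic segment in $M$ that is tangent to $\partial M$ at some point lies in $\partial M$.
\end{itemize}
If a smooth hypersurface meets $\partial M$ orthogonally, then a shortest path to it is normal to it, even when the path ends on $\partial M$. Hence the signed distance to it is locally smooth up to $\partial M$, as in \cite[\S2.2]{Wan}.

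\subsection{Stationary Varifolds}
A varifold $V$ is \emph{stationary with free boundary} in a relatively open set $O\subset M$ if $\delta V(X)=0$ for all $X$ compactly supported in $O$ and tangent to $\partial M$. It may have mass on $\partial M$. If $B_R(q)\subset O$ is small and $\rho\leq R$, the interior and boundary monotonicity formulas \cite{Sim,GJ,GLZ} give
\begin{equation}\label{density}
\begin{aligned}
\|V\|(B_\rho(q))&\leq C(\rho/R)^n\|V\|(B_R(q)),\\
\|V\|(B_\rho(q))&\geq c\rho^n\quad\text{if $V$ is integral and }q\in\spt\|V\|.
\end{aligned}
\end{equation}

\begin{lemma}\label{normal}
Let $V$ be rectifiable and stationary with free boundary in $O$. Then there is a measure $\sigma\geq0$ on $O\cap\partial M$ with $\delta V(X)=\int\langle X,N\rangle\,d\sigma$ for all $X$ compactly supported in $O$. Moreover $\sigma(K)\leq C_K\|V\|(O)$ for compact $K\subset O$.
\end{lemma}
\begin{proof}
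The value $\delta V(X)$ depends only on $\phi=\langle X,N\rangle$. Suppose $\phi\geq0$ and extend it to a non-negative function supported in $O$. Let $\chi$ be a non-increasing cut-off function with $\chi(0)=1$. Discarding the term with $\chi'$, which has a sign, we get
\[
\delta V(X)=\delta V\big(-\chi(b/\eps)\phi\nabla b\big)\geq\int\chi(b/\eps)\dv_T(-\phi\nabla b)\,dV(x,T).
\]
Since $T=T_x\partial M$ for $V$-almost every $(x,T)$ with $x\in\partial M$, the right side tends to $\int_{\partial M}\phi\tr h\,d\|V\|\geq0$ as $\eps\to0$. So $\delta V$ is given by a non-negative measure. Testing with a fixed $X$ bounds $\sigma(K)$.
\end{proof}

The next lemma is the usual maximum principle (cf.\ \cite{Whi10}), extended to boundary points.

\begin{lemma}\label{maxprin}
Let $V$ be rectifiable and stationary with free boundary in $M$. Suppose that a smooth function $f$, restricted to $\spt\|V\|$, has a local maximum at $q$, and that $\nabla f(q)\neq0$. If $q\in\partial M$, assume $\langle\nabla f(q),N\rangle<0$. Then the trace of $\nabla^2f(q)$ on $\nabla f(q)^\perp$ is non-positive.
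\end{lemma}
\begin{proof}
Suppose not. For large $K$, the function $\tilde f=e^{Kf}-\dist(q,\cdot)^4$ satisfies $\tr_T\nabla^2\tilde f>0$ for all hyperplanes $T$ near $q$, and has a strict local maximum on $\spt\|V\|$ at $q$. Let $\chi\geq0$ be non-decreasing, positive at $\tilde f(q)$, and zero slightly below this value. Then $X=\chi(\tilde f)\nabla\tilde f$, cut off outside a small neighborhood of $q$, satisfies $\delta V(X)>0$ and $\langle X,N\rangle\leq0$. This contradicts Lemma \ref{normal}.
\end{proof}

\subsection{Sets of Finite Perimeter}\label{sets}
We say that $E$ \emph{minimizes perimeter in} a ball $B$ if $P(E)\leq P(F)$ whenever $E\Delta F\Subset B$. Here $E\Delta F$ may reach $\partial M$. If this holds near every point, then $\overline{\partial^*E}$ is a smooth, properly embedded free boundary minimal hypersurface away from a closed set of dimension at most $n-7$. Its tangent cones, reflected across $T_q\partial M$ when $q\in\partial M$, are area minimizing boundaries, and a point with a planar tangent cone is regular. See \cite[\S37]{Sim} for interior points and \cite{GJ,Gru} for boundary points.

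\begin{lemma}\label{ball}
If $E\Delta F\subset B_\rho(q)$ and $\rho$ is small, then $E$ and $F$ are joined by a continuous path with perimeter at most $\max\{P(E),P(F)\}+C\rho^n$.
\end{lemma}
\begin{proof}
Follow $E\setminus B_s(q)$ for $s$ from $0$ to $\rho$, and then $F\setminus B_s(q)$ for $s$ from $\rho$ to $0$.
\end{proof}

\section{Construction of continuous sweepouts}\label{sweep}
In this section we fix $V\in\mathcal S$ bounding $E$ mod $2$. Let $S=\spt\|V\|$ and $d=\dist(\cdot,S)$. By \eqref{density}, $\|V\|$ is comparable to $\Hm^n\res S$. Since $P(E;M\setminus S)=0$, the set $E$ agrees almost everywhere with a union $U^-$ of components of $M\setminus S$. Let $U^+$ be the union of the other components. Either set may be empty. Define the $1$-Lipschitz function
\[
u=\pm d\ \text{ on }U^\pm,\qquad u=0\ \text{ on }S.
\]

\subsection{The Distance Function}
The function $d$ is locally semiconcave in $M^\circ\setminus S$. So its distributional Hessian $D^2d$ is a measure with non-positive singular part, and $d$ has a second order Taylor expansion, with Hessian $\nabla^2d$, almost everywhere. Put $m=-\tr\nabla^2d$.

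\begin{lemma}\label{hessian}
There is a Radon measure $\mu\geq0$ on $M\setminus S$ such that $\int\langle\nabla d,\nabla\psi\rangle=\int\psi\,d\mu$ for all Lipschitz $\psi$ with compact support in $M\setminus S$. In $M^\circ\setminus S$ we have $0\leq m\,\Hm^{n+1}\leq\mu$ and
\begin{equation}\label{hessbound}
|D^2d|\leq C\mu+C\big(\sqrt{m/d}+d\big)\Hm^{n+1}.
\end{equation}
\end{lemma}
\begin{proof}
At almost every $x$ the Taylor expansion exists and $\nabla^2d(\nabla d,\cdot)=0$. Fix such an $x\in M^\circ\setminus S$, put $\ell=d(x)$, and let $\gamma:[0,\ell]\to M$ be a shortest geodesic from $x$ to a point $q\in S$. By (C), $\gamma$ can meet $\partial M$ only at $q$, and only transversally.

For $\eps>0$, let $\Gamma_\eps$ be a small hypersurface through $x$, normal to $\gamma$, with shape operator $-\nabla^2d+\eps I$ with respect to $\gamma'(0)=-\nabla d$. Then $d\geq\ell$ on $\Gamma_\eps$, so $\gamma$ is a shortest path from $\Gamma_\eps$ to $S$ and its index form is non-negative. As this also holds for $\eps/2$, the hypersurface $\Gamma_\eps$ has no focal point on $\gamma([0,\ell])$. Thus the length $\varrho$ of the nearby normal geodesics from $\Gamma_\eps$ is a smooth function of their endpoint near $q$. By transversality, those that end in $M$ stay in $M$. Hence $\varrho\geq\ell$ on $S$ near $q$.

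Let $\mathsf A(s)$ be the shape operator of the parallel hypersurface at $\gamma(s)$. Lemma \ref{maxprin}, applied to $-\varrho$, gives $\tr\mathsf A(\ell)\geq0$. The Riccati equation $\mathsf A'=-\mathsf A^2-R(\cdot,\gamma')\gamma'$ and $\ric\geq0$ now give
\[
\int_0^\ell|\mathsf A|^2\leq\tr\mathsf A(0)=m(x)+n\eps,\qquad
|\mathsf A(0)|\leq\min|\mathsf A|+\int_0^\ell|\mathsf A|^2+C\ell .
\]
Letting $\eps\to0$, we find $m\geq0$ and $|\nabla^2d|\leq\sqrt{m/d}+m+Cd$. The singular part of $D^2d$ is non-positive, so it is controlled by its trace. This proves all the assertions in $M^\circ\setminus S$, with $\mu=-\Delta d$.

Now let $\psi\geq0$ have compact support in $M\setminus S$. Testing with $\psi\min\{b/\eps,1\}$ gives
\[
\int\min\{b/\eps,1\}\langle\nabla d,\nabla\psi\rangle\geq-\frac1\eps\int_{\{b<\eps\}}\psi\langle\nabla d,\nabla b\rangle .
\]
Any limit $v$ of $\nabla d$ at a point of $\partial M\setminus S$ is the final velocity of a geodesic in $M$, so $\langle v,\nabla b\rangle\leq0$. Letting $\eps\to0$ gives $\int\langle\nabla d,\nabla\psi\rangle\geq0$, which defines $\mu$ up to $\partial M$.
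\end{proof}

\begin{lemma}[Flux identity]\label{flux}
As $t\downarrow0$, the measures $\alpha_t^\pm=t^{-1}\Hm^{n+1}\res\{0<\pm u<t\}$ converge weakly to measures $\alpha^\pm\leq\|V\|$. For every Lipschitz function $\psi$ on $M$,
\begin{equation}\label{F}
\int_{U^\pm}\langle\nabla d,\nabla\psi\rangle=\int_{U^\pm}\psi\,d\mu-\int\psi\,d\alpha^\pm .
\end{equation}
In particular $\mu(U^\pm)=\alpha^\pm(M)$, and $\mu(B_\rho(q))\leq C\rho^n$ for all balls.
\end{lemma}
\begin{proof}
If $d(x)<t$ and $t$ is small, then $\|V\|(B_{2t}(x))\geq ct^n$. By Fubini's theorem, $\alpha^\pm_t(A)\leq C\|V\|(\{\dist(\cdot,A)<2t\})$ for every Borel set $A$. We test Lemma \ref{hessian} on $U^\pm$ with $\psi\min\{(d-s)_+/t,1\}$ and let $s\to0$. This gives
\[
\int\psi\,d\alpha^\pm_t+\int_{U^\pm}\min\{d/t,1\}\langle\nabla d,\nabla\psi\rangle=\int_{U^\pm}\psi\min\{d/t,1\}\,d\mu .
\]
The choice $\psi=1$ shows that $\mu$ is finite. Letting $t\to0$, we obtain the convergence of $\alpha_t^\pm$, the identity \eqref{F}, and $\alpha^\pm=\theta^\pm\Hm^n\res S$ with bounded $\theta^\pm$. The bound on $\mu(B_\rho(q))$ follows from \eqref{F} with a cut-off function.

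It remains to compare $\theta^\pm$ with the multiplicity $\Theta\geq1$ of $V$. At $\Hm^n$-almost every $q\in S$, the varifold has a tangent plane $T$, the point $q$ is a Lebesgue point of $\theta^\pm$, and $\mu(B_\rho(q))=o(\rho^n)$. The last property holds because $\mu$ is finite and $\mu(S)=0$. Blow up at such a point. By \eqref{density}, $S$ converges to $T$ locally in the Hausdorff sense. Along a subsequence, $u$ converges to $\pm\dist(\cdot,T)$ on each side of $T$. The limit of \eqref{F} says that $\theta^\pm(q)$ is the number of sides that carry the sign $\pm$.

At almost every $q\in S\cap\partial M$ we have $T=T_q\partial M$, so there is only one side. At $q\in\partial^*E$ there is one side of each sign. At almost every other point $\Theta$ is even, so $\Theta\geq2$. In all cases $\theta^\pm\leq\Theta$.
\end{proof}

\subsection{Graphs over the Support}
For a Lipschitz function $\phi$, let $\mathcal E(\phi)$ be the supremum of $\int|\nabla\phi|^2d\lambda$ over all absolutely continuous measures $\lambda$ with $\lambda(B_\rho(q))\leq\rho^n$ for all balls. If $|\nabla\phi|\leq\frac12$, then $\nabla(u-\phi)\neq0$ almost everywhere, so $|\{u=\phi\}|=0$. Hence $\{u<\phi\}$ varies continuously in $L^1$ when such a $\phi$ varies continuously in $C^0$.

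\begin{lemma}\label{graph}
Let $\phi\geq0$ and $|\nabla\phi|\leq\frac12$. Let $B$ be empty or a ball on which $\phi=0$. Then
\[
P(\{u<\pm\phi\};M\setminus\overline B)\leq\alpha^\pm(M\setminus B)-\mu(\{0<\pm u<\phi\})+C\mathcal E(\phi).
\]
Moreover $P(\{u<\pm\phi\};B_\rho(q))\leq C\rho^n$ for all balls.
\end{lemma}
\begin{proof}
By symmetry we take the sign $+$. Put
\[
w=u-\phi,\qquad\psi_s=\min\{w_+/s,1\},\qquad\lambda_s=s^{-1}\Hm^{n+1}\res\{0<w<s\}.
\]
Note that $\psi_s=0$ outside $U^+$. On $U^+$ we have $\langle\nabla d,\nabla w\rangle\geq\frac12$, and therefore $|\nabla w|\leq\langle\nabla d,\nabla w\rangle+|\nabla\phi|^2$. Testing \eqref{F} with $\psi_s$ times a cut-off function gives
\[
\lambda_s(B_\rho(q))\leq2\mu(B_{2\rho}(q))+C\rho^n\leq C\rho^n .
\]
Testing \eqref{F} with $\psi_s$ itself then gives
\[
\int_{M\setminus B}|\nabla\psi_s|+\alpha_s^+(B)=\int_M|\nabla\psi_s|\leq\int\psi_s\,d\mu+\int|\nabla\phi|^2d\lambda_s\leq\mu(\{u>\phi\})+C\mathcal E(\phi).
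\]
As $s\to0$, $\psi_s$ tends to the characteristic function of $\{u>\phi\}$. Both assertions follow from lower semicontinuity and $\mu(U^+)=\alpha^+(M)$.
\end{proof}

Taking $\phi$ constant, we obtain the lower bound in Theorem \ref{main}.

\begin{proposition}\label{lower}
The sets $\{u<t\}$, $|t|\leq\operatorname{diam}M$, form a sweepout, and for $t\geq0$,
\[
P(\{u<\pm t\})\leq\alpha^\pm(M)-\mu(\{0<\pm u<t\})\leq\|V\|(M).
\]
In particular $W\leq\|V\|(M)$ for every $V\in\mathcal S$.
\end{proposition}

\section{The discrete setting}\label{discrete}
In this section we find an element of $\mathcal S$ of mass at most $W$. The arguments are adapted from the interpolation and the combinatorial argument of Pitts \cite{Pit}.

\begin{definition}
An \emph{$r$-move} replaces a set $E$ by a set $F$ with $E\Delta F\Subset B_r(p)$ for some $p$. An \emph{$r$-chain} is a finite sequence of sets related by $r$-moves, and its \emph{height} is the largest perimeter of its members. Let $W_r$ be the infimum of the heights of $r$-chains from $\emptyset$ to $M$.
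\end{definition}

\begin{lemma}\label{cells}
There is a constant $C_0$ such that the following holds for small $r$.
\begin{enumerate}
\item Any $E,F$ are joined by an $r$-chain of height at most $\max\{P(E),P(F)\}+C_0|E\Delta F|/r$.
\item Any $E$ is joined to $\emptyset$ by an $r$-chain of height at most $\max\{P(E),2C_0|E|/r\}$.
\end{enumerate}
Consequently $W_r\leq W\leq W_r+Cr^n$.
\end{lemma}
\begin{proof}
Let $D$ be the set of points of density one of $E\Delta F$. Cover $M$ by balls $B_{r/2}(p_j)$ such that the balls $B_r(p_j)$ have bounded overlap. By the coarea formula, choose $r_j\in(r/2,r)$ such that the sphere of radius $r_j$ about $p_j$ carries no perimeter of $E$ or $F$, and meets $D$ in area at most $4|D\cap B_r(p_j)|/r$. The cells $Q_j=B_{r_j}(p_j)\setminus\bigcup_{i<j}B_{r_i}(p_i)$ partition $M$, and the numbers $\beta_j=\Hm^n(D\cap\partial^*Q_j)$ satisfy $\sum\beta_j\leq C_0|D|/r$. The set that equals $F$ on the cells $Q_j$ with $j\in J$, and equals $E$ on the other cells, has perimeter at most
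\begin{equation}\label{mixed}
\sum_{j\in J}P(F;Q_j)+\sum_{j\notin J}P(E;Q_j)+\sum_j\beta_j .
\end{equation}

For (1), switch the cells one at a time, starting with those for which $P(F;Q_j)\leq P(E;Q_j)$. For (2), take $F=\emptyset$ and start with the cells for which $P(E;Q_j)\geq\beta_j$. None of these moves increases the perimeter, and after them \eqref{mixed} is at most $2\sum\beta_j$.

Applying (1) to a fine subdivision of a sweepout gives $W_r\leq W$. Lemma \ref{ball} gives the other inequality.
\end{proof}

\begin{lemma}\label{critical}
Let $r$ be small and $v=rW/(8C_0)$. There are a set $E_r$ and a point $p_r$ such that $P(E_r)\leq W$, $v\leq|E_r|\leq|M|-v$, and $E_r$ minimizes perimeter in $B_r(q)$ for all $q\notin B_{5r}(p_r)$.
\end{lemma}
\begin{proof}
We take $r$ so small that $W_r>W/2$, that $v<|M|/4$, and that balls of radius $r$ have volume less than $v/2$. Fix $\eta>0$, and call an $r$-move a \emph{reduction} if it lowers the perimeter by at least $\eta$. We claim that there are $E$ and $p$ such that $P(E)<W_r+\eta$, $v\leq|E|\leq|M|-v$, and $E$ has no reduction in a ball disjoint from $B_{3r}(p)$.

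Suppose not. From an $r$-chain of height less than $W_r+\eta$ joining $\emptyset$ to $M$, extract consecutive sets $F_0,\dots,F_k$ with volumes in $[v,|M|-v]$, such that $|F_0|$ and $|M\setminus F_k|$ are at most $3v/2$. Each $F_i$ has reductions, and they have perimeter less than $W_r$. Call two sets \emph{equivalent} if they are joined by an $r$-chain of height less than $W_r$.

Any two reductions of $F_i$ are equivalent. Indeed, if their balls are disjoint, we pass through the set in which both moves are made. Otherwise both balls lie in some $B_{3r}(p)$, and we compare each with a third reduction in a ball disjoint from $B_{3r}(p)$.

Next, $F_i\Delta F_{i+1}\Subset B_r(p)$ for some $p$. A reduction of $F_i$ in a ball disjoint from $B_{3r}(p)$ can also be applied to $F_{i+1}$, and the two results differ by one $r$-move. So all reductions of all the $F_i$ are equivalent.

Finally, a reduction of $F_0$ has volume at most $2v$, so it is equivalent to $\emptyset$ by Lemma \ref{cells}(2). Passing to complements, a reduction of $F_k$ is equivalent to $M$. This contradicts the definition of $W_r$ and proves the claim.

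Now let $\eta\to0$, and let $(E_r,p_r)$ be a subsequential limit of $(E,p)$. The minimizing property follows as in the usual compactness theorem for perimeter minimizers, by gluing a competitor for $E_r$ to the approximating sets along a generic sphere.
\end{proof}

\begin{proposition}\label{exist}
There is $V\in\mathcal S$ with $\|V\|(M)\leq W$.
\end{proposition}
\begin{proof}
Let $0\leq\zeta_r\leq1$ vanish on $B_{6r}(p_r)$, equal $1$ outside $B_{7r}(p_r)$, and satisfy $|\nabla\zeta_r|\leq C/r$. Put $V_r=\zeta_r[\partial^*E_r]$. By minimality, $[\partial^*E_r]$ is stationary with free boundary near $\spt\zeta_r$, and it has mass at most $Cr^n$ in $B_{7r}(p_r)\setminus B_{6r}(p_r)$. Hence
\begin{equation}\label{almost}
|\delta V_r(X)|\leq Cr^{n-1}\sup|X|\quad\text{for all $X$ tangent to }\partial M .
\end{equation}
Along a sequence $r\to0$ we have $p_r\to p$, $E_r\to E$ and $V_r\to V$. The limit is stationary with free boundary in $M$ and has mass at most $W$. It has no atom at $p$, by \eqref{density}.

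By Lemma \ref{normal}, the $V_r$ have locally uniformly bounded first variation in $\tilde M\setminus\{p\}$. Allard's compactness theorem \cite[\S42]{Sim} shows that $V$ is integral. White \cite{Whi09} proved that if integral varifolds converge with locally bounded first variation, and their associated mod $2$ chains are cycles, then these chains converge to the mod $2$ chain of the limit. Applying this in $M^\circ\setminus\{p\}$, we see that $V$ bounds $E$ mod $2$.

It remains to show that $V\neq0$. The relative isoperimetric inequality for $E_r\setminus B_{7r}(p_r)$ gives $\|V_r\|(M)\geq cr^{n/(n+1)}$. Since $n\geq2$, \eqref{almost} shows that $V_r/\|V_r\|(M)$ subconverges to a varifold of mass one that is stationary with free boundary. It has no atom at $p$. So $\spt\|V_r\|$ contains points at a fixed distance from $p$, and \eqref{density} at these points gives $\|V_r\|(M)\geq c$.
\end{proof}

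\section{Multiplicity and regularity}\label{mult}
We return to the notation of Section \ref{sweep}. For $q\in M$ and $t,\rho>0$, put
\[
D^\pm(t,\rho,q)=(\|V\|-\alpha^\pm)(M\setminus B_\rho(q))+\mu(\{0<\pm u<t\}\setminus B_\rho(q)).
\]
This measures the area lost by the level set $\{u=\pm t\}$ away from $q$.

\begin{definition}
The pair $(V,E)$ is \emph{non-degenerate} if for every $q\in M$ and each sign there is $\rho>0$ with $\liminf_{t\to0}t^{-2}D^\pm(t,\rho,q)>0$. Otherwise it is \emph{degenerate}.
\end{definition}

Since $D^\pm$ is non-decreasing in $t$, Proposition \ref{lower} shows that a non-degenerate pair satisfies
\begin{equation}\label{drop}
P(\{u<t\})\leq\|V\|(M)-ct^2\quad\text{for }|t|\leq\operatorname{diam}M .
\end{equation}

\subsection{Non-degenerate Case}
\begin{proposition}\label{nondeg}
If $(V,E)$ is non-degenerate and $\|V\|(M)=W$, then $V=[\partial^*E]$, and $E$ minimizes perimeter near every point of $M$.
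\end{proposition}
\begin{proof}
Fix $q\in M$, and choose $c_0,\rho_0>0$ with $D^\pm(t,\rho_0,q)\geq2c_0t^2$ for $0<t<\rho_0$. For small $\rho<\rho_0^2$, put $L=|\log\rho|$ and $\delta=\rho\sqrt L$. Let $\eta$ equal $0$ on $B_\rho(q)$, equal $1$ outside $B_{\sqrt\rho}(q)$, and equal $\frac2L\log(\dist(q,\cdot)/\rho)$ in between. Summing over dyadic annuli and using $n\geq2$, we get
\[
\mathcal E(\eta)\leq C/L,\qquad\delta|\nabla\eta|\leq2/\sqrt L,\qquad\rho^n\leq\delta^2/L .
\]
Choose a concentric ball $B\Subset B_\rho(q)$ with $\|V\|(\overline B\setminus B)=0$. The sets $G_t=\{u<t\eta\}$ agree with $E$ in $B_\rho(q)$. For small $\rho$, $|t|\leq\delta$ and $s\in[0,1]$, Lemma \ref{graph} gives
\begin{align}
P(\{u<t(1-s+s\eta)\})&\leq W-c_0t^2,\label{pin1}\\
P(G_t;M\setminus B)&\leq\|V\|(M\setminus B)-c_0t^2.\label{pin2}
\end{align}
We claim that
\begin{equation}\label{localmin}
\|V\|(B)\leq P(F;B)\quad\text{whenever }F\Delta E\Subset B .
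\end{equation}
Suppose instead that $P(F;B)=\|V\|(B)-\gamma$ with $\gamma>0$. Let $G_t'$ equal $F$ in $B$ and $G_t$ outside $B$. By \eqref{pin2}, $P(G'_t)\leq W-\gamma-c_0t^2$. We join $F=G_0'$ to $M$ in four steps.
\begin{enumerate}
\item Follow $G_t'$ for $0\leq t\leq\delta$. The perimeter is at most $W-\gamma$.
\item Join $G'_\delta$ to $G_\delta$ by Lemma \ref{ball}. The perimeter is at most $W-c_0\delta^2+C\delta^2/L$.
\item Follow $\{u<\delta(1-s+s\eta)\}$ for $s$ from $1$ to $0$. By \eqref{pin1}, the perimeter is at most $W-c_0\delta^2$.
\item Follow $\{u<t\}$ for $t\geq\delta$. By \eqref{drop}, the perimeter is at most $W-c\delta^2$.
\end{enumerate}
The same steps with negative $t$ join $F$ to $\emptyset$. If $\rho$ is so small that $C/L<c_0$, we obtain a sweepout whose perimeters have supremum less than $W$. This is a contradiction, so \eqref{localmin} holds.

As measures, $P(E;\cdot)\leq\|V\|$. Taking $F=E$ in \eqref{localmin} shows that the two agree on $B$. Then \eqref{localmin} says that $E$ minimizes perimeter in $B$.
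\end{proof}

\subsection{Degenerate Case}
\begin{proposition}\label{deg}
If $(V,E)$ is degenerate, then $V=\sum k_i[\Gamma_i]$ for finitely many disjoint neutral hypersurfaces $\Gamma_i$ and positive integers $k_i$.
\end{proposition}
\begin{proof}
Replacing $E$ by its complement if necessary, we may assume that the condition fails for the sign $+$ at a point $q_0$. Then $\alpha^+=\|V\|$, and a diagonal argument gives $t_k\to0$ with
\begin{equation}\label{small}
\mu(\{0<u<t_k\}\setminus B_\rho(q_0))=o(t_k^2)\quad\text{for every }\rho>0 .
\end{equation}

\begin{claim}\label{nocross}
Every smooth $(n-1)$-dimensional submanifold $\Lambda\subset S$ contains a point $q$ at which some blow-up of $S$ consists of at most two parallel hyperplanes, intersected with the blow-up $\mathbb H$ of $M$. If $q\in\partial M$, these are orthogonal or parallel to $\partial\mathbb H$.
\end{claim}

We may assume that $\Lambda$ is a compact disc not containing $q_0$. By Fubini's theorem and \eqref{small},
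\[
\int_\Lambda\mu(U^+\cap B_{t_k}(q))\,d\Hm^{n-1}(q)=o(t_k^{n+1}).
\]
So for some $q\in\Lambda$, along a subsequence, there are $s_k=o(t_k)$ with $\mu(U^+\cap B_{t_k}(q))=o(s_k^n)$. Rescale by $1/s_k$ at $q$. Then $V$ and $u_+$ subconverge to $V_\infty$ and $v$, and $S$ subconverges to $S_\infty=\spt\|V_\infty\|$. We have $v=\dist(\cdot,S_\infty)$ wherever $v>0$, and \eqref{F} becomes
\begin{equation}\label{limitF}
\int_{\mathbb H}\langle\nabla v,\nabla\psi\rangle=-\int\psi\,d\|V_\infty\|.
\end{equation}
On a component $O$ of $\{v>0\}$, the function $v$ is harmonic with $|\nabla v|=1$, so it equals an affine function $l$. Since $O$ is open and closed in the convex set $\{l>0\}\cap\mathbb H$, it equals this set. Suppose $q\in\partial M$. If $O$ meets $\partial\mathbb H$, then $\nabla l$ is tangent to $\partial\mathbb H$, by the Neumann condition in \eqref{limitF}. If not, $l$ is constant on $\partial\mathbb H$. In all cases there are at most two disjoint components, and their boundaries are parallel. By \eqref{limitF}, $S_\infty$ is the union of these boundaries. This proves the claim.

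\begin{claim}\label{leaves}
Through every point of $S\cap M^\circ$ passes a totally geodesic hypersurface contained in $S$, which contains its geodesics for as long as they stay in $M^\circ$.
\end{claim}

Fix $0\leq\chi\in C_c^\infty((\frac12,1))$ with $\int\chi=1$, and put $\chi_k=t_k^{-1}\chi(u/t_k)$. Push $\chi_k\Hm^{n+1}$ forward to the unit tangent bundle by $x\mapsto(x,\nabla d)$. A subsequence converges to a measure $\lambda$ whose projection to $M$ is $\alpha^+=\|V\|$. Thus $\spt\lambda$ projects onto $S$.

Let $Y(x,\nu)\in\nu^\perp\subset T_xM$ be smooth, with compact support over $M^\circ\setminus\{q_0\}$. Let $\dv^hY$ be its divergence in $x$, computed with $\nu$ parallel transported. The $BV$ vector field $\chi_kY(x,\nabla d)$ has compact support, and $Y(x,\nabla d)\perp\nabla\chi_k$. So the divergence theorem and the chain rule give
\[
\Big|\int\chi_k\,(\dv^hY)(x,\nabla d)\Big|\leq\frac C{t_k}\,|D^2d|\big(K\cap\{t_k/2<u<t_k\}\big)
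\]
for a compact set $K\subset M^\circ\setminus\{q_0\}$. The right side tends to zero by \eqref{hessbound}, \eqref{small}, the Cauchy--Schwarz inequality and $|\{d<t_k\}|\leq Ct_k$. Hence $\int\dv^hY\,d\lambda=0$. Since $\|V\|(B_\rho(q_0))=o(\rho)$, a cut-off removes the restriction at $q_0$.

Let $\mathcal D$ be the distribution on the unit tangent bundle whose value at $(x,\nu)$ is the horizontal lift of $\nu^\perp$, and let $\hat Y$ be the section of $\mathcal D$ that lifts $Y$. Replacing $Y$ by $\Phi Y$, we get
\[
\int(\hat Y\Phi+\Phi\dv^hY)\,d\lambda=0\quad\text{for all smooth }\Phi .
\]
So $\int\Phi_s\,d\lambda$ is constant along solutions of the transport equation $\partial_s\Phi_s=\hat Y\Phi_s+\Phi_s\dv^hY$. Therefore $\spt\lambda$ is invariant under the flow of every $\hat Y$. In particular, if $(x,\nu)\in\spt\lambda$ and $x\in M^\circ$, then $S$ contains $\exp_x(\nu^\perp)$ near $x$. By Claim \ref{nocross}, two such discs cannot cross transversally. So $\spt\lambda$ has at most two points over each $x\in M^\circ$.

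By the orbit theorem \cite{Sus}, the orbit of $(x,\nu)\in\spt\lambda$ under these flows is an immersed submanifold $\mathcal O\subset\spt\lambda$ with $\mathcal D\subset T\mathcal O$. Its projection to $M$ is at most two-to-one and has a null image. The constant rank theorem, at a point of maximal rank, gives $\dim\mathcal O\leq n$. So $\mathcal O$ is a maximal integral manifold of $\mathcal D$ over $M^\circ$. It projects to a hypersurface with parallel unit normal, which proves the claim.

\medskip
Next we show that the closure $\Gamma$ of $S\cap M^\circ$ is smooth. Fix $q\in M$ and a small $R$. For $(x,\nu)\in\spt\lambda$ with $x\in M^\circ\cap B_{R/2}(q)$, put
\[
D_x=B_R(q)\cap\exp_x\{v\in\nu^\perp:|v|<2R\}.
\]
By (C) and Claim \ref{leaves}, $D_x$ is a connected totally geodesic hypersurface in $S$, transversal to $\partial M$. By Claim \ref{nocross} it is orthogonal to $\partial M$. In particular it contains the inward normal geodesics at its boundary points, and $\Hm^n(D_x)\geq cR^n$. If two of these hypersurfaces meet, then they meet in $M^\circ$. They are tangent wherever they meet in $M^\circ$, so they coincide. As $\Hm^n(S)<\infty$, there are only finitely many of them. Thus $\Gamma$ is smooth, properly embedded, totally geodesic and orthogonal to $\partial M$.

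By the constancy theorem, $V$ has locally constant multiplicity on $\Gamma$. Hence $V\res\partial M$ is stationary in $\partial M$, and so it is a sum of multiples of components of $\partial M$. By Claim \ref{nocross}, these components do not meet $\Gamma$.

Now $d$ is smooth on each side of $S$. Let $A$ be the second fundamental form of $S$. Put $H=0$ on $\Gamma$ and $H=\tr h\geq0$ on the components of $\partial M$ contained in $S$. Near $S$, the densities of $\mu$ in $M^\circ$ and on $\partial M\setminus S$ are, respectively,
\begin{equation}\label{expansion}
-\Delta d=H+\big(|A|^2+\ric(\nu,\nu)\big)d+O(d^2),\qquad\langle\nabla d,N\rangle=h(\nu,\nu)\,d+O(d^2).
\end{equation}
Since $\alpha^+=\|V\|$, the set $U^+$ lies on at least one side of $S$ at each point. So \eqref{small} forces $H$, $A$, $\ric(\nu,\nu)$ and $h(\nu,\nu)$ to vanish.
\end{proof}

\section{Proof of the main theorem}\label{proof}
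\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{lower} and \ref{exist}, $W$ is the minimum of the mass on $\mathcal S$. Let $V$ be a minimizer, bounding $E$ mod $2$.

If $(V,E)$ is degenerate, then $V=\sum k_i[\Gamma_i]$ as in Proposition \ref{deg}. Each $2[\Gamma_i]$ belongs to $\mathcal S$, so $\Hm^n(\Gamma_i)\geq W/2$. Hence $\sum k_i\leq2$, and $V$ is of type (II).

Assume now that $(V,E)$ is non-degenerate. Proposition \ref{nondeg} and \S\ref{sets} give multiplicity one, local minimality and the regularity of $\Sigma=S$. The assertion about the sweepout is \eqref{drop}. It remains to prove connectedness and to compute the index of
\[
Q(f,f')=\int_\Sigma\Big(\langle\nabla f,\nabla f'\rangle-\big(|A|^2+\ric(\nu,\nu)\big)ff'\Big)-\int_{\partial\Sigma}h(\nu,\nu)ff'
\]
on $C_c^\infty(\reg\Sigma)$. Here $\reg\Sigma$ includes the regular boundary points.

\emph{The index is at least one.} Suppose that $|A|^2+\ric(\nu,\nu)$ and $h(\nu,\nu)$ both vanish identically. Then every tangent cone is a minimizing boundary with flat regular part, hence planar, so $\Sigma$ is smooth. We get $\alpha^\pm=\|V\|$, and \eqref{expansion} gives $\mu(\{d<t\})=O(t^3)$. This contradicts non-degeneracy. So one of these two non-negative functions is positive somewhere. The singular set is $\Hm^{n-2}$-null, so there are cut-off functions $\zeta_k\in C_c^\infty(\reg\Sigma)$ with $\zeta_k\to1$ and $\int_\Sigma|\nabla\zeta_k|^2\to0$. Then $Q(\zeta_k,\zeta_k)<0$ for large $k$.

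\emph{The index is at most one.} We argue as in \cite{MN,Zho15,Wan}. If the index is at least two, there is $f\in C_c^\infty(\reg\Sigma)$ with $Q(f,f)<0$ and $Q(1,f)=0$. Extend $f$ to $M$, with support in a region where $u$ is smooth. The function
\[
a(s,t)=P(\{u<t+sf\})-P(\{u<t\})
\]
is smooth near the origin and satisfies $a(0,t)=0$. At the origin, the variation formulas give $\partial_sa=0$, $\partial_s\partial_ta=Q(1,f)=0$ and $\partial_s^2a=Q(f,f)$. Together with \eqref{drop}, this yields
\[
P(\{u<t+sf\})\leq W-c(s^2+t^2)\quad\text{for small }(s,t).
\]
Follow the $t$-axis, but pass around the origin on a small half circle. The perimeters in the resulting sweepout have supremum less than $W$, a contradiction.

\emph{The regular part is connected.} Suppose it is the disjoint union of non-empty open sets $\Sigma_1$ and $\Sigma_2$. The cut-off functions $\zeta_k$ show that each $[\Sigma_i]$ is stationary with free boundary, so $2[\Sigma_i]\in\mathcal S$. The masses of these two varifolds add up to $2W$, so both are minimizers. They have multiplicity two, so they are degenerate by Proposition \ref{nondeg}. By Proposition \ref{deg}, $|A|^2+\ric(\nu,\nu)$ and $h(\nu,\nu)$ then vanish identically, which we have excluded.
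\end{proof}

\begin{proof}[Proof of Corollary \ref{strict}]
If $\ric>0$, there is no neutral hypersurface. If $\partial M$ is non-empty and strictly convex, a neutral hypersurface would be a closed minimal hypersurface in $M^\circ$, and there is none by \cite[Appendix A]{Wan}. So type (II) does not occur.

In both cases the Bochner formula gives $H^1(M;\R)=0$, hence $H^1(M;\mathbb Z)=0$. A two-sided immersed hypersurface with boundary in $\partial M$ is dual to a class in this group. So it is trivial in $H_n(M,\partial M;\mathbb Z_2)$. If it is a free boundary minimal hypersurface, its varifold therefore lies in $\mathcal S$, and its area is at least $W$. In case of equality the varifold is of type (I). A sum of two or more hyperplanes through a point is not a minimizing boundary, so the immersion is injective.
\end{proof}

\section{A singular min-max hypersurface}\label{singular}
In this section we prove Theorem \ref{example}. We shrink the orbits of $O(4)\times O(4)$ in the $8$-ball until the Simons cone becomes the min-max hypersurface.

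\subsection{The Metric}
Let $k=n-7$ and $M=\mathbb B^8\times S^k$, where the second factor is omitted if $k=0$. Let $x,y\geq0$ be the radial coordinates of the two factors of $\R^8=\R^4\times\R^4$, and write
\[
x=\rho\cos(\tfrac\pi4+\psi),\qquad y=\rho\sin(\tfrac\pi4+\psi),\qquad0\leq\rho\leq1,\quad|\psi|\leq\tfrac\pi4 .
\]
For small $\eps>0$ put $\delta=\eps^{1/\eps}$ and
\[
f(s)=\eps s(\delta^2+s^2)^{-\eps/2},\qquad a(s)=\frac{sf'(s)}{f(s)}=1-\frac{\eps s^2}{\delta^2+s^2}.
\]
The function $f$ is odd, with $f'(0)=1$ and $f'''(0)<0$. For $s>0$ we have $f'>0$ and $f''<0$. So $ds^2+f(s)^2g_{S^3}$ is a smooth metric of positive sectional curvature on $\R^4$. Define
\[
g_\eps=dx^2+f(x)^2g_{S^3}+dy^2+f(y)^2g_{S^3}+\eps^2(1+\beta\rho^2)^2g_{S^k}.
\]
If $k\leq1$, take $\beta=0$. If $k\geq2$, the metric with $\beta=0$ has $\ric>0$, and we take $\beta\in(0,\eps)$ so small that this persists. The principal curvatures of $\partial M$ are $1$, $a(x)$, $a(y)$ and, along $S^k$, $2\beta/(1+\beta)$. Thus $g_\eps$ has the curvature and convexity properties stated in Theorem \ref{example}.

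Let $g_0$ be the standard product metric. Then $g_\eps\leq g_0$. We multiply all volumes and areas of $g_\eps$ by $\eps^{1-n}$. Since $f(s)/\eps\to s$ uniformly on $[0,1]$, the normalized volume of $g_\eps$ converges to that of $g_0$. The fibers of the projection of $M$ to the quarter disc in the $(x,y)$-plane have diameter $O(\eps)$.

Let $E^*=\{\psi<0\}$ and $\Sigma^*=\{\psi=0\}$. By symmetry $[\Sigma^*]\in\mathcal S$, so
\begin{equation}\label{upper}
W\leq P(E^*),\qquad P(E^*)\to P^*:=P_{g_0}(E^*)\quad\text{as }\eps\to0 .
\end{equation}
The singular set of $\Sigma^*$ is $\{\rho=0\}$, which has dimension $n-7$. We will show that $[\Sigma^*]$ is the only minimizer when $\eps$ is small.

\subsection{A Sub-calibration}
We use a strict version of the sub-calibration method of De Philippis--Paolini \cite{DP}. Let $e_\rho,e_\psi$ be the unit coordinate fields, and put
\[
X=\cos\theta\,e_\psi+\sin\theta\,e_\rho,\qquad\tan\theta=\sqrt3\tan2\psi .
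\]
This unit field is locally Lipschitz on $\{\rho>0\}$. The volume density of $g_0$ is proportional to $\rho^7\cos^32\psi$, and $\theta'\leq2\sqrt3$. Hence
\[
\dv_{g_0}X=(7-2\sqrt3-\theta')\frac{\sin\theta}\rho,\qquad7-2\sqrt3-\theta'\geq7-4\sqrt3>0 .
\]
Passing to $g_\eps$ adds the term
\[
3(a(x)-1)X(\log x)+3(a(y)-1)X(\log y)+kX(\log(1+\beta\rho^2)).
\]
We have $|X(\log x)|\leq3/\rho$, $|X(\log xy)|\leq C|\sin\theta|/\rho$, $|a-1|\leq\eps$ and $|a(x)-a(y)|\leq\eps|\sin2\psi|$. So the added term is $O(\eps|\sin\theta|/\rho)$. For small $\eps$, it follows that $\dv X$ has the sign of $\psi$, and $|\dv X|\geq c|\psi|$. We apply the divergence theorem to a set $F$ with outer normal $\nu$, and to $E^*$, and subtract. This gives
\begin{equation}\label{calib}
P(F)-P(E^*)=\frac12\int_{\partial^*F}|\nu-X|^2+\int_{F\Delta E^*}|\dv X|-\int_{\partial M\cap(F\Delta E^*)}|\sin\theta|,
\end{equation}
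where the last term is understood as a trace. The same identity holds for $g_0$, and on each domain $\{\rho<\rho_1\}$.

\subsection{Convergence to the Cone}
Take any sequence $\eps\to0$ and minimizers $V_\eps$ for $g_\eps$, with signed distance functions $u_\eps$. They are non-degenerate. For $k\neq1$ this is because $\ric>0$. For $k=1$ the neutral hypersurfaces are the slices $\mathbb B^8\times\{z\}$, whose normalized area is of order $1/\eps$, so they are excluded by \eqref{upper}. After passing to a subsequence, $u_\eps$ converges uniformly to a function $u_0$ of $(x,y)$. On the quarter disc, $|u_0|$ is the Euclidean distance to $\{u_0=0\}$.

\begin{lemma}\label{global}
Up to a change of sign, $u_0$ has the sign of $\psi$ at every point outside $\Sigma^*$.
\end{lemma}
\begin{proof}
Proposition \ref{lower} and the coarea formula give $|\{s<u_\eps<t\}|\leq(t-s)W$. So the level sets of $u_0$ are null. By \eqref{upper}, $g_\eps\leq g_0$ and lower semicontinuity, $P_{g_0}(\{u_0<t\})\leq P^*$ for all $t$. We now work in the metric $g_0$.

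Given $\rho_0<1$, choose $t$ such that $F=\{u_0<t\}$ has half the volume of the shell $\{\rho_0<\rho<1\}$. Let $F^\sharp=\{\psi<\psi_F(\rho)\}$ have the same measure as $F$ in each level set of $\rho$. The density $\cos^32\psi$ on $(-\frac\pi4,\frac\pi4)$ is even and strictly log-concave, so its isoperimetric sets are exactly the initial and final intervals (cf.\ \cite{Bob}). Schwarz symmetrization \cite{MHH} therefore gives $P(F^\sharp)\leq P(F)\leq P^*$.

The slice measure has locally bounded variation in $\rho$. So there is $\rho_1\in(\rho_0,1)$ such that $0$ lies between the one-sided limits $\psi_F(\rho_1\pm)$. Apply \eqref{calib} to $F^\sharp$ on $\{\rho<\rho_1\}$. The boundary term is at most $P(F^\sharp;\{\rho=\rho_1\})$, so
\[
\int_{(F^\sharp\Delta E^*)\cap\{\rho<\rho_0\}}|\dv X|\leq(1-\rho_0^7)P^* .
\]
Letting $\rho_0\to1$, we find $t_*$ such that $F_*=\{u_0<t_*\}$ bisects almost every level set of $\rho$. The slices of $F_*$ have at least the perimeter of those of $E^*$, while $P(F_*)\leq P^*$. By the coarea formula, the slices are isoperimetric and the normal of $F_*$ has no radial component. So $F_*$ is $E^*$ or its complement. Changing sign, we may assume $F_*=E^*$.

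Every point of the diagonal $\{x=y\}$ now has distance $|t_*|$ from $\{u_0=0\}$. The segment from an interior point of the diagonal to a nearest zero of $u_0$ is therefore perpendicular to the diagonal. Near the origin, such a segment fits in the quarter disc only if $t_*=0$.

By lower semicontinuity and \eqref{upper}, the normalized measures $\|V_\eps\|$ converge to the area measure of $\Sigma^*$. By \eqref{F}, $\int\langle\nabla|u_\eps|,\nabla\phi\rangle_{g_\eps}\geq-2\int\phi\,d\|V_\eps\|$ for $\phi\geq0$. For smooth $\phi=\phi(x,y)\geq0$ supported away from $\Sigma^*$, the limit is $\int\langle\nabla|u_0|,\nabla\phi\rangle\geq0$. By averaging, this holds without the symmetry of $\phi$. So on each side of $\Sigma^*$, $|u_0|$ is a non-negative supersolution of the Neumann problem that does not vanish identically. It is positive there by the strong maximum principle.
\end{proof}

\subsection{Equality with the Cone}
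\begin{proof}[Proof of Theorem \ref{example}]
It suffices to show that $V_\eps=[\Sigma^*]$ for small $\eps$ in the subsequence above. Fix a small $\tau>0$. The constants below do not depend on $\tau$ or on $\eps\leq\tau$. Let
\[
\Omega=(1-\tau,1)\times S^3\times S^3\times S^k,\qquad R=\Omega\times\{|\psi|<\pi/8\}\subset M .
\]
Write $(\rho,z)$ for the points of $\Omega$, and give $\Omega$ the metric $d\rho^2+\eps^2dz^2$ and the measure $d\rho\,dz$. On $R$, the metric $g_\eps$ and its normalized volume are uniformly comparable to the product ones. If $G\in BV(\Omega)$ has mean zero, or vanishes on half of $\Omega$, then the Poincar\'e and trace inequalities give
\begin{equation}\label{poincare}
\frac1\tau\int_\Omega|G|+\int_{\{\rho=1\}}|G|\,dz\leq C|DG|(\Omega).
\end{equation}

For $F=\{u_\eps<t\}$, define functions on $\Omega$ by
\[
G_\pm=\int_{\{0<\pm\psi<\pi/8\}}|\psi|\,\mathbf 1_{F\Delta E^*}\,d\psi .
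\]
By Lemma \ref{global} and continuity in $t$, we can choose $t=t_\eps\to0$ with $\int_\Omega G_+=\int_\Omega G_-$. By the same lemma, $F$ agrees with $E^*$ on $\{\rho>\frac12,\ |\psi|>\gamma\}$ for some $\gamma=\gamma_\eps\to0$. Put
\[
e=\int_{\partial^*F}|\nu-X|^2,\qquad K=\int_{\partial^*F\cap R}\psi^2,\qquad J=|DG_+|(\Omega)+|DG_-|(\Omega).
\]
Since $P(F)\leq W\leq P(E^*)$, the identity \eqref{calib} gives
\begin{equation}\label{excess}
\frac e2+\int_{F\Delta E^*}|\dv X|\leq C\int_{\{\rho=1\}}(G_++G_-)\,dz\leq C\gamma^2 .
\end{equation}
Almost every $\psi$-line on which both $G_+$ and $G_-$ are positive contains a point of $\partial^*F$ with $\langle\nu,e_\psi\rangle<0$. At such a point $|\nu-X|\geq1$. So these lines have measure at most $Ce\leq C\gamma^2$, and $\min\{G_+,G_-\}$ vanishes on half of $\Omega$ when $\eps$ is small. Applying \eqref{poincare} to this function and to $G_+-G_-$, we obtain
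\begin{equation}\label{one}
\frac1\tau\int_\Omega(G_++G_-)+\int_{\{\rho=1\}}(G_++G_-)\,dz\leq CJ,\qquad\text{and so}\qquad e\leq CJ .
\end{equation}

The derivatives of $G_\pm$ involve only the part of $\nu$ orthogonal to $e_\psi$, whose length is at most $|\nu-X|+C|\psi|$. Hence
\begin{equation}\label{two}
J\leq C\int_{\partial^*F\cap R}|\psi|\big(|\nu-X|+|\psi|\big)\leq C\big(\sqrt{Ke}+K\big).
\end{equation}
On almost every $\psi$-line, the sum of $\psi^2\operatorname{sign}\langle\nu,e_\psi\rangle$ over the points of $\partial^*F$ equals $2(G_++G_-)$. Also $\frac12\leq\langle\nu,e_\psi\rangle+|\nu-X|^2$ on $\partial^*F\cap R$. So the area formula and \eqref{one} give
\[
K\leq C\int_\Omega(G_++G_-)+C\gamma^2e\leq C(\tau+\gamma^2)J .
\]
Inserting this and $e\leq CJ$ into \eqref{two}, we get $J\leq C(\tau+\gamma^2)^{1/2}J$. If we choose first $\tau$ and then $\eps$ small, this forces $J=0$. By \eqref{one} and \eqref{excess}, $F=E^*$. In particular $P(F)\geq W$, so $t_\eps=0$ by \eqref{drop}. By Proposition \ref{nondeg}, $V_\eps=[\Sigma^*]$.
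\end{proof}

\appendix
\section*{Appendix A: Comparison with the Almgren--Pitts width}
Let $M$ be orientable and as in Theorem \ref{main}. Let $\mathbf L(\Pi_M)$ be the width of the class of discrete sweepouts associated with $[M]$, as in \cite{LZ} and \cite[\S4, \S7]{Wan}. We check that $\mathbf L(\Pi_M)=W$. This fact is not used in the proofs above.

For a minimizer, the sweepout of Proposition \ref{lower} has perimeter at most $W$. It has no concentration of mass, by Lemma \ref{graph}. The discretization theorem of \cite{LZ}, applied as in \cite[\S5]{Wan}, turns it into an element of $\Pi_M$ without increasing the limiting maximal mass. So $\mathbf L(\Pi_M)\leq W$.

Conversely, take a fine discrete sweepout from an element of $\Pi_M$. The partial sums of Almgren's isoperimetric choices \cite{Alm} are integer valued $BV$ functions $0=f_0,f_1,\dots,f_j=1$. The masses of the cycles are the numbers $|Df_i|(M^\circ)$, and $\max_i\|f_{i+1}-f_i\|_{L^1}$ tends to zero with the fineness. The sets $E_i=\{f_i\geq1\}$ satisfy $P(E_i)\leq|Df_i|(M^\circ)$ and $|E_{i+1}\Delta E_i|\leq\|f_{i+1}-f_i\|_{L^1}$. Lemma \ref{cells} gives $W_r\leq\mathbf L(\Pi_M)$ for all small $r$, and hence $W\leq\mathbf L(\Pi_M)$.

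\end{document}
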